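\documentclass[aps,pre,onecolumn,10pt]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}

\begin{document}
\title{Three strategies suffice for strict physical chaos at every weight of fitness deviation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a two-strategy game, a discrete replicator map can be chaotic only if the payoffs are multiplied by a large enough factor, called the weight of fitness deviation, and the standard biological map is not chaotic at any weight. In this paper we prove that both restrictions disappear with one more strategy. We treat the Euler (type-I), the biological (type-II) and the exponential (type-III) maps. For each map and each positive weight, however small, we construct rock--paper--scissors games with uniformly bounded payoffs for which all frequencies stay between zero and one and the map has a strange attractor with a Sinai--Ruelle--Bowen measure. These games do not form a null set in the space of payoff matrices. We also obtain open sets of games with horseshoes, and open sets in which a generic game has infinitely many stable periodic orbits. Three is thus the exact number of strategies needed for chaos under arbitrarily weak selection in discrete time, although the continuous replicator equation is never chaotic with three strategies. The proof uses no numerical computation. It reduces the motion near the boundary of the simplex to a strongly kicked rotor whose kick comes from the discreteness of the generations.
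\end{abstract}
\maketitle

\section{Introduction}
The replicator equation~\cite{taylor,hofbauer} describes a large population in which a strategy spreads when it earns more than the average. It is used in biology, in economics and in the theory of learning, often to argue that a population will reach a Nash equilibrium. Chaos defeats such arguments, so one wants to know how simple a game can be and still produce it. In continuous time, the Poincar\'e--Bendixson theorem excludes chaos in a single population with three strategies. It has been observed with four strategies~\cite{schnabl,skyrms} and with two populations~\cite{sato}.

In discrete time the answer depends on the update rule. Vilone, Robledo and S\'anchez~\cite{vilone} found chaos in the Euler form of the equation with two strategies. Pandit, Mukhopadhyay and Chakraborty~\cite{pandit} compared this form, which they call type-I, with the usual biological form, type-II. They gave conditions on a two-strategy game under which all orbits remain in the simplex, and called such dynamics \emph{strict physical}. They showed that the strict physical type-II map is monotone, hence not chaotic. For type-I they exhibited strict physical chaos numerically and showed that it is controlled by a scale factor $\gamma$ of the payoffs, the \emph{weight of fitness deviation}. As $\gamma\to0$, the chaotic games leave every bounded set of payoffs.

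Later rigorous work has supported this picture. Li--Yorke chaos was proved for the exponential, or multiplicative weights, update in congestion games~\cite{palaiopanos,chotibut}. Falniowski and Mertikopoulos~\cite{falniowski} treated all three updates in two-strategy congestion games. They proved convergence for the biological one and Li--Yorke chaos at large weight for the other two.

The known irregular behaviour at small weight is of a different kind. In rock--paper--scissors games, orbits can spiral towards the boundary with non-convergent time averages~\cite{zakharevich}; see Ref.~\cite{weissing} for the stability theory. In two-population zero-sum games, multiplicative weights expand volume and drive play towards the boundary~\cite{cheung}. These results do not give a chaotic attractor on which the strategies coexist. Fiedler and Scheurle~\cite{fiedler} showed that discretizing a general flow can split a homoclinic orbit and create chaos. The connections along the edges of the simplex cannot split, however, because the edges stay invariant.

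Here we prove that with three strategies all three maps have strict physical strange attractors at every weight, with payoffs bounded independently of the weight. The number three is optimal. To our knowledge this is the first proof of chaos for the type-II map with three strategies, and the first for any of these maps with three strategies at arbitrarily small weight.

Several ideas in the proof are borrowed. The return map is a relative of the separatrix map~\cite{zaslavsky} and of the maps used for periodically forced saddle loops~\cite{afraimovich,wangott}, although here there is no external forcing. The kick comes from the failure of a one-dimensional map to embed in a flow, a phenomenon studied by Karlin and McGregor~\cite{karlin}. We analyse the kicked map in the anti-integrable limit~\cite{aubry}, in which Duarte~\cite{duarte} found tangencies for the standard map. The last step, from a tangency to attractors, is quoted from Refs.~\cite{mora,wangyoung,newhouse,robinson}.

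Section~\ref{sec:maps} states the result, and Sec.~\ref{sec:physical} settles physicality and the two-strategy case. Sections~\ref{sec:boundary} and~\ref{sec:fast} describe the motion near the boundary. Section~\ref{sec:chaos} completes the proof, using three lemmas proved in the appendices.

\section{Relevant concepts and replicator maps}
\label{sec:maps}
Let $\Sigma^n$ be the simplex of frequencies of $n$ strategies. Following Ref.~\cite{pandit}, write the fitness matrix as $\gamma\sA+d\mathsf{1}$, where $\sA=(a_{ij})$ is the game and $\mathsf 1$ is the matrix of ones. The type-I map does not depend on $d$, and the type-II map depends only on $\gamma/d$, so for a positive background fitness we may take $d=1$. Put $\sB=(b_{ij})=\gamma\sA$. The three maps $F$ are
\begin{equation}
F_i(\bx)=\frac{x_iw_i(\bx)}{\sum_jx_jw_j(\bx)},\qquad
w_i(\bx)=\begin{cases}
1+(\sB\bx)_i-\bx^T\sB\bx&\text{(type-I)},\\
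1+(\sB\bx)_i&\text{(type-II)},\\
\exp(\sB\bx)_i&\text{(type-III)}.
\end{cases}
\label{eq:maps}
\end{equation}
For type-I the denominator equals one. These are, in order, Models II, I and III of Ref.~\cite{falniowski}. A map is \emph{strict physical} if $F(\Sigma^n)\subset\Sigma^n$.

An \emph{SRB measure} is an invariant probability measure that has a positive Lyapunov exponent and absolutely continuous conditional measures on unstable curves. By a \emph{strange attractor} we mean a compact invariant set that attracts a neighbourhood of itself and carries an ergodic SRB measure with nonzero exponents. Such a measure gives the time averages for a set of initial states of positive area~\cite{pugh}.

Our games are small perturbations of
\begin{equation}
\sA_0=\begin{bmatrix}0&-1&0\\1&0&0\\0&0&0\end{bmatrix},
\end{equation}
in which strategy 2 beats strategy 1 and strategy 3 is neutral.

\begin{theorem}\label{thm:main}
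Choose any of the three maps and any weight $0<\gamma<1$. Every neighbourhood of $\sA_0$ contains a nonempty open set of games $\mathcal U\times I$, where $I$ is an interval of values of $a_{23}$ and $\mathcal U\subset\mathbb R^8$ contains the other eight payoffs, with the following properties.
\begin{enumerate}
\item For every game in $\mathcal U\times I$, the map is strict physical and is a diffeomorphism of $\operatorname{int}\Sigma^3$.
\item For every choice of payoffs in $\mathcal U$, there is a set of $a_{23}\in I$ of positive Lebesgue measure for which the map has a strange attractor in $\operatorname{int}\Sigma^3$.
\item On a nonempty open subset of $\mathcal U\times I$, the map has a horseshoe in $\operatorname{int}\Sigma^3$, and hence positive topological entropy.
\item In another nonempty open subset, a residual set of games has infinitely many stable periodic orbits in $\operatorname{int}\Sigma^3$.
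\end{enumerate}
\end{theorem}

The maps depend only on $\gamma\sA$. For $\gamma\ge1$ the same conclusions therefore hold near $\sA_0/(2\gamma)$, and every positive weight is covered.

We shall use the following known theorem. A tangency between the stable and unstable manifolds of a saddle is \emph{nondegenerate} if the contact is quadratic and the two curves move across each other with nonzero speed as the parameter varies.

\begin{theorem}[Refs.~\cite{mora,wangyoung,newhouse,robinson}]\label{thm:known}
Let a $C^\infty$ family $f_s$ of surface diffeomorphisms have, at $s=s_0$, a nondegenerate homoclinic tangency of a fixed point with multipliers $0<\lambda_s<1<\lambda_u$ and $\lambda_s\lambda_u<1$. Assume that the multipliers satisfy the finitely many nonresonance conditions that Sternberg's theorem~\cite{sternberg} requires for linearization with a certain fixed degree of smoothness. Then every neighbourhood of $s_0$ contains
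\begin{enumerate}
\item[(a)] a set of positive measure on which $f_s$ has a strange attractor;
\item[(b)] an interval in which a residual set of parameters gives infinitely many hyperbolic periodic sinks.
\end{enumerate}
\end{theorem}

Part (a) is the theorem of Mora and Viana~\cite{mora}, in the form with SRB measures given by Wang and Young~\cite{wangyoung}. Part (b) is due to Newhouse~\cite{newhouse} and Robinson~\cite{robinson}; see also Ref.~\cite{palis}. Both concern only a neighbourhood of the closure of the tangent orbit. The order of the nonresonance conditions remains bounded when $\log\lambda_s/\log\lambda_u$ stays near $-1$, as it will here.

\section{Strict physical dynamics at small weight}
\label{sec:physical}
\subsection{Two strategies}
Let $M=\max|a_{ij}|$ and suppose $\gamma M\le1/2$. We check that each map is a nondecreasing self-map of $[0,1]$, so that every orbit converges to a fixed point. Put $x=x_1$, $a=a_{12}-a_{22}$ and $b=a_{11}-a_{21}$, so that $|a|,|b|\le2M$.

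The type-I map has derivative
\[
1+\gamma\,[\,a(1-x)(1-3x)+bx(2-3x)\,].
\]
This is at least $1-2\gamma M$, since $|(1-x)(1-3x)|+|x(2-3x)|\le1$ on $[0,1]$.

For the other two maps use the coordinate $\log[x/(1-x)]$. For type-II the derivative is
\[
1+\frac{(1+b_{11})x}{w_1}-\frac{(1+b_{21})x}{w_2},
\]
which is positive because both fractions lie in $[0,1]$ and the first is positive. For type-III it is $1+\gamma(b-a)x(1-x)\ge1-\gamma M$. Thus two strategies do not suffice for chaos when $\gamma M$ is small.

\subsection{Three strategies}
Fix $0<\gamma<1$. At $\sA=\sA_0$ all $w_i$ are positive on $\Sigma^3$. The same is true for nearby games, which are therefore strict physical.

In the coordinates $(\log(x_1/x_3),\log(x_2/x_3))\in\mathbb R^2$, the map is the identity plus a bounded function, so it is proper. Its Jacobian determinant extends continuously to $\Sigma^3$ and is continuous in $\sA$. At $\sA_0$ this determinant is
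\[
1+\frac{\gamma^2x_1x_2}{(1-\gamma x_2)(1+\gamma x_1)}\quad\text{(types I and II)},\qquad
1+\gamma^2x_1x_2x_3\quad\text{(type-III)}.
\]
It therefore remains positive near $\sA_0$. A proper local diffeomorphism of $\mathbb R^2$ is a diffeomorphism, and this proves part 1 of Theorem~\ref{thm:main}.

\section{Replicator dynamics near the boundary}
\label{sec:boundary}
\subsection{A family of rock--paper--scissors games}
Indices of strategies are taken modulo three. Let $\sB$ have zero diagonal. Specify its other six entries through the multipliers at the vertices $\mathbf e_i$:
\[
w_{i+1}(\mathbf e_i)=e^{\alpha_i},\qquad w_{i-1}(\mathbf e_i)=e^{-\beta_i},\qquad\alpha_i,\beta_i>0.
\]
Each vertex is then a saddle, and the boundary is a cycle $1\to2\to3\to1$. We call the edge from $\mathbf e_i$ to $\mathbf e_{i+1}$ edge $i$.

For types I and II we take $b_{21}=-b_{12}=\gamma$, that is, $\alpha_1=\log(1+\gamma)$ and $\beta_2=-\log(1-\gamma)$. For type-III we take $\alpha_1=\gamma$ and let $\beta_2\ne\gamma$ be close to $\gamma$. In all cases we put
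\begin{equation}
\alpha_2=\delta,\qquad\beta_1=t\delta,\qquad\alpha_3=L\delta,\qquad
\beta_3=\rho\,\frac{\alpha_1\alpha_2\alpha_3}{\beta_1\beta_2}.
\label{eq:family}
\end{equation}
The constants $t,L>0$ are fixed in Sec.~\ref{sec:fast}. After that, $\delta$ is taken small and $\rho$ close to one. The resulting game is as close to $\sA_0$ as we please. Motion along edge 1 is fast, and motion along edges 2 and 3 is slow. Our bifurcation parameter is $\rho$, which changes only the payoff $a_{23}$.

Below, $c$ and $C$ are positive constants that may change from line to line. The notation $O_\delta$ indicates that the implied constant may depend on $\delta$.

\subsection{Motion along an edge}
Near edge $i$ use the coordinates
\[
\zeta=\log\frac{x_{i+1}}{x_i},\qquad\eta=\log\frac{x_{i+2}}{x_i+x_{i+1}},
\]
and write $p=1/(1+e^{-\zeta})$. For $\eta\le0$ the map is
\begin{equation}
(\zeta,\eta)\mapsto\big(\zeta+g_i(\zeta),\ \eta+h_i(\zeta)\big)+O(e^\eta),
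\label{eq:skew}
\end{equation}
where
\[
g_i=\log\frac{w_{i+1}}{w_i},\qquad h_i=\log\frac{w_{i+2}}{(1-p)w_i+pw_{i+1}}
\]
are evaluated on the edge. The remainder is analytic in $(p,e^\eta)$ and the payoffs, so its derivatives in $\zeta,\eta,\rho$ are also $O(e^\eta)$.

The functions $g_i,h_i$ are analytic in $p\in[0,1]$. They take the values $\alpha_i,-\beta_i$ at $p=0$ and $\beta_{i+1},\alpha_{i+1}$ at $p=1$. Moreover $g_i>0$ and $1+g_i'>0$. On the slow edges this follows from Eq.~(\ref{eq:slowg}) below, and on the fast edge from the explicit maps in Sec.~\ref{sec:fast}.

Koenigs' linearization theorem~\cite{milnor} gives an analytic function $Z_i$ such that
\[
Z_i(\theta+1)=Z_i(\theta)+g_i(Z_i(\theta)),\qquad Z_i(\theta)-\alpha_i\theta\to0\quad(\theta\to-\infty).
\]
Its derivative $Z_i'(\theta)=\alpha_i\prod_{n<0}[1+g_i'(Z_i(\theta+n))]$ lies between positive constants. We call $\theta$ the \emph{phase}. Define
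\begin{align}
Y_i(\theta)&=-\beta_i\theta+\sum_{n<0}\big[h_i(Z_i(\theta+n))+\beta_i\big],\label{eq:Y}\\
\beta_{i+1}\Theta_i(\theta)&=Z_i(\theta)+\sum_{n\ge0}\big[g_i(Z_i(\theta+n))-\beta_{i+1}\big],\label{eq:Theta}\\
K_i(\theta)&=\alpha_{i+1}\Theta_i(\theta)-Y_i(\theta)-\sum_{n\ge0}\big[h_i(Z_i(\theta+n))-\alpha_{i+1}\big].\label{eq:K}
\end{align}
The series converge geometrically and define analytic functions of $\theta$ and $\rho$. Shifting the summation index shows that $Y_i(\theta+1)=Y_i(\theta)+h_i(Z_i(\theta))$ and that $\Theta_i(\theta)-\theta$ and $K_i(\theta)$ have period one. Also $\beta_{i+1}\Theta_i'=\alpha_i\prod_{n\in\mathbb Z}[1+g_i'(Z_i(\theta+n))]>0$. Up to errors that decay exponentially in $|\theta|$, together with their derivatives,
\begin{equation}
(Z_i,Y_i)\simeq\begin{cases}(\alpha_i\theta,\ -\beta_i\theta),&\theta\to-\infty,\\
(\beta_{i+1}\Theta_i,\ \alpha_{i+1}\Theta_i-K_i),&\theta\to+\infty.\end{cases}
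\label{eq:ends}
\end{equation}

Let $\Psi_i:\mathbb R^2\to\operatorname{int}\Sigma^3$ be the chart given by
\[
\zeta=Z_i(\theta),\qquad\eta=Y_i(\theta)-J.
\]
In this chart the leading part of Eq.~(\ref{eq:skew}) is the translation $(\theta,J)\mapsto(\theta+1,J)$. Large $J$ means that the orbit is close to the boundary.

\subsection{Passage round a vertex}
Denote the coordinates of edge $i+1$ by hats. They are related exactly to those of edge $i$ by
\begin{equation}
\hat\zeta=\eta+\log(1+e^{-\zeta}),\qquad\hat\eta=-\zeta-\log(1+e^{\hat\zeta}).
\label{eq:corner}
\end{equation}
Near $\mathbf e_{i+1}$ the logarithms are small. Dropping them and using Eq.~(\ref{eq:ends}), we find that the change of chart is
\begin{equation}
T_i(\theta,J)=\Big(\Theta_i(\theta)-\frac{J+K_i(\theta)}{\alpha_{i+1}},\ \ \frac{\beta_{i+1}}{\alpha_{i+1}}\,[J+K_i(\theta)]\Big).
\label{eq:Ti}
\end{equation}
This map commutes with integer shifts of $\theta$. The following lemma, proved in Appendix~\ref{app:passage}, makes the approximation precise.

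\begin{lemma}\label{lem:passage}
Fix $\delta$, put $\rho=1+\mu/N$, and let $N\to\infty$. Suppose that $\theta$, $\mu$ and $n-J/\alpha_{i+1}$ stay bounded, where $n$ is an integer, and that $J/N$ stays between positive constants. Then
\[
\Psi_{i+1}^{-1}\circ F^n\circ\Psi_i=T_i+(n,0)+O(e^{-cN})
\]
in $C^3$ with respect to $(\theta,J,\mu)$. The constants may depend on $\delta$ and on the bounds.
\end{lemma}

\subsection{The slow edges}
On edges 2 and 3 the map moves in steps of size $O(\delta)$, and the phase has almost no effect. Appendix~\ref{app:slow} proves the following.

\begin{lemma}\label{lem:slow}
For $i=2,3$, the periodic functions $\Theta_i(\theta)-\theta$ and $K_i(\theta)$ differ from their mean values by $O(e^{-c/\delta})$ in $C^3(\mathbb R)$, uniformly for $\rho$ near one.
\end{lemma}

\section{The kick on the fast edge}
\label{sec:fast}
Write $\Theta=\Theta_1$ and $K=K_1$. Neither depends on $L$ or $\rho$, and $\Theta$ does not depend on $t$ or $\delta$. The passage along the slow edges will multiply $K$ by
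\begin{equation}
\Lambda=\frac1{\alpha_2}+\frac{\beta_2}{\alpha_2\alpha_3}+\frac1{\beta_1}.
\label{eq:Lambda}
\end{equation}
We need to show that $\Theta'$ is not constant and that $\Lambda K$ oscillates strongly. With $p(\theta)=1/(1+e^{-Z_1(\theta)})$, put
\[
S(\theta)=\sum_{n<0}p(\theta+n)-\sum_{n\ge0}[1-p(\theta+n)].
\]
The function $S(\theta)-\theta$ has period one.

\subsection{Type-I and type-II maps}
On edge 1 we have $\bx^T\sB\bx=0$. Both maps therefore reduce to $p\mapsto p+\gamma p(1-p)$, which is increasing for $\gamma<1$.

We first show that $\Theta(\theta)-\theta$ is not constant. This is a case of non-embeddability~\cite{karlin}, and it has a short proof. Linearization at the repelling point $p=0$ gives $p(\theta)=\mathcal P(e^{\alpha_1\theta})$. The function $\mathcal P$ is nonconstant, and it is entire because the map is a polynomial. Linearization at $p=1$ gives $1-p(\theta)=\mathcal Q(e^{-\beta_2\Theta(\theta)})$ for large real $\theta$, with $\mathcal Q$ holomorphic near zero. If $\Theta(\theta)-\theta$ were constant, this identity would continue analytically to a right half-plane. Then $\mathcal P$ would be bounded near infinity, contradicting Liouville's theorem.

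Next,
\[
h_1=\log\big[(1-p)e^{-t\delta}+pe^{\delta}\big]=\delta\,[\,p-t(1-p)\,]+p(1-p)\,O(\delta^2),
\]
with a remainder analytic in $p$. Equations~(\ref{eq:Y}) and~(\ref{eq:K}) give, in $C^3$,
\begin{equation}
K=-\delta V+O(\delta^2),\qquad V=(S-\Theta)+t\,(S-\theta).
\end{equation}
If $V$ were constant for both $t=1$ and $t=2$, then $S-\theta$ and $S-\Theta$ would be constant, and so would $\Theta-\theta$. We fix $t\in\{1,2\}$ for which $V$ is not constant.

Put $k=\Lambda\delta=\beta_2/(L\delta)+1+1/t$. Then $-\Lambda K=kV+W$, where $\|W\|_{C^3}\le Ck\delta$ and $C$ does not depend on $L$. We fix $L$ so large that $\|W\|_{C^3}\le1/2$ for all small $\delta$.

\subsection{Type-III map}
Take $t=L=1$. Now $g_1=\alpha_1+(\beta_2-\alpha_1)p$, so the edge map is increasing when $\beta_2$ is near $\alpha_1$. Summing along an orbit gives
\begin{equation}
\Theta-\theta=(1-\alpha_1/\beta_2)\,(S-\theta).
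\label{eq:ThetaIII}
\end{equation}
To leading order near the edge, the quantity $\log(x_3/x_1)=\eta+\log(1+e^\zeta)$ increases in each step by $-\beta_1+(\beta_1+\alpha_2+\beta_2)p$. Hence
\[
Y_1(\theta)+\log(1+e^{Z_1(\theta)})=-\beta_1\theta+(\beta_1+\alpha_2+\beta_2)\sum_{n<0}p(\theta+n).
\]
Letting $\theta\to+\infty$ and using Eqs.~(\ref{eq:ends}) and~(\ref{eq:ThetaIII}), we obtain
\[
K=-(\alpha_1+\beta_1+\alpha_1\alpha_2/\beta_2)\,(S-\theta).
\]

When $\beta_2=\alpha_1=\gamma$, we have $p(\theta)=1/(1+e^{-\gamma\theta})$. In that case $S$ extends meromorphically and has a pole at $\theta=i\pi/\gamma$, so $S-\theta$ is not constant. By continuity, $S-\theta$ remains nonconstant for $\beta_2$ near $\gamma$. For such $\beta_2\ne\gamma$, Eq.~(\ref{eq:ThetaIII}) shows that $\Theta-\theta$ is nonconstant too. We put $V=S-\theta$, $W=0$ and $k=\Lambda(\alpha_1+\beta_1+\alpha_1\alpha_2/\beta_2)$.

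\subsection{Summary and comparison}
For all three maps we have shown that
\begin{equation}
-\Lambda K=kV+W,\qquad\|W\|_{C^3}\le\tfrac12,\qquad c\delta^{-1}\le k\le C\delta^{-2}.
\label{eq:kick}
\end{equation}
The functions $V$ and $\Theta-\theta$ are analytic, periodic, nonconstant and independent of $\delta$. Only their explicit form depends on the update rule. For a flow both would be constant.

Since $\Theta'$ has mean one, it is less than one on an interval. We can therefore fix $\theta_*\in[0,1]$ with
\begin{equation}
0<\Theta'(\theta_*)<1,\qquad V'(\theta_*)\ne0.
\label{eq:star}
\end{equation}
Put $s_*=V(\theta_*)$. The first condition will provide area contraction, and the second will provide stretching.

\section{Strict physical chaos at every weight}
\label{sec:chaos}
\subsection{The return map}
One circuit of the boundary is described by $T=T_3\circ T_2\circ T_1$. If we replace $\Theta_i-\theta$ and $K_i$ by their means for $i=2,3$, then Eqs.~(\ref{eq:family}) and~(\ref{eq:Ti}) turn $T$ into
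\begin{equation}
T^0(\theta,J)=\Big(\Theta(\theta)-\Big[\Lambda+\frac{\rho-1}{\beta_1}\Big][J+K(\theta)]+\varphi(\rho),\ \ \rho\,[J+K(\theta)]+\kappa(\rho)\Big).
\label{eq:T0}
\end{equation}
The constants $\varphi$ and $\kappa$ are analytic in $\rho$. Their values will not matter.

The difference $T-T^0$ is a linear combination of the oscillating parts in Lemma~\ref{lem:slow}, with coefficients $O(1/\delta)$. These parts are evaluated at the phases $\theta_2,\theta_3$, the first components of $T_1$ and of $T_2\circ T_1$. The derivatives of these phases in $(\theta,J)$ are bounded by powers of $1/\delta$. Their derivatives in $\rho$ are bounded independently of $J$, because the coefficients of $J$ in $\theta_2$ and $\theta_3$ do not involve $\beta_3$. Thus, for $\rho=1+\mu/N$ with $\mu$ bounded,
\begin{equation}
T-T^0=O(e^{-c/\delta})+O_\delta(1/N)\quad\text{in }C^3(\theta,J,\mu).
\label{eq:TT0}
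\end{equation}

Let $n_0$ be a large integer and set
\[
N=\frac{n_0+\varphi(1)}{\Lambda},\qquad J=N+j,\qquad\kappa=\kappa(1).
\]
For an integer $m$, consider the exact return map
\[
R_m=\Psi_1^{-1}\circ F^{\,n_0+m}\circ\Psi_1 .
\]
Fix $\delta$, keep $(\theta,j,\mu,m)$ bounded, and let $n_0\to\infty$. Apply Lemma~\ref{lem:passage} at the three vertices in turn, choosing the three passage times so that the phases stay bounded. This gives $R_m=T+(n_0+m,0)+O_\delta(1/N)$ in $C^3$. By Eqs.~(\ref{eq:T0}) and~(\ref{eq:TT0}), $R_m$ is therefore
\[
(\theta,j)\mapsto\Big(\Theta(\theta)-\Lambda[j+K(\theta)]-\frac\mu{\beta_1}+m,\ \ j+K(\theta)+\kappa+\mu\Big)
\]
up to an error $O(e^{-c/\delta})+O_\delta(1/N)$.

Replace $j$ and $\mu$ by
\[
y=\theta+\Lambda(j-\kappa-\mu)+\frac\mu{\beta_1},\qquad s=\frac{\Lambda(\kappa+\mu)}{k}.
\]
This change is affine. Its linear part and the inverse of its linear part are bounded by powers of $1/\delta$. Using Eq.~(\ref{eq:kick}), we arrive at
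\begin{equation}
R_m(\theta,y)=\big(k[V(\theta)-s]+U(\theta)-y+m,\ \ \Theta(\theta)+m\big)+E^{(m)}(\theta,y,s),
\label{eq:normal}
\end{equation}
where $U=\theta+\Theta+W$. Note that $U'\ge1/2$, and that $U$ is bounded in $C^3[-1,2]$ independently of $\delta$.

Put $C_0=1+\max V-\min V$. Taking first $\delta$ small and then $n_0$ large, we can make $k$ as large as we wish and ensure that
\begin{equation}
\|E^{(m)}\|_{C^3}\le k^{-2}\quad\text{on}\quad\theta\in[-1,2],\ \ |y|\le C_0k,\ \ |s-s_*|\le1,
\label{eq:error}
\end{equation}
for all $|m|\le C_0k$. Equation~(\ref{eq:normal}) is a kicked rotor with kick strength $k$. The weight $\gamma$ affects the shape and size of $V$, but it places no limit on $k$.

\subsection{A homoclinic tangency}
\begin{lemma}\label{lem:tangency}
Assume Eqs.~(\ref{eq:star}), (\ref{eq:normal}) and~(\ref{eq:error}), with $k$ large. For $s$ near $s_*$, the map $R_0$ has a saddle fixed point $P_s$. There is a value $s_0=s_*+O(1/k)$ at which the following hold.
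\begin{enumerate}
\item The determinant of $DR_0$ at $P_{s_0}$ is $\Theta'(\theta_*)+O(1/k)$, and its trace is $kV'(\theta_*)+O(1)$.
\item The stable and unstable manifolds of the corresponding fixed point of $F^{n_0}$ have a nondegenerate homoclinic tangency.
\end{enumerate}
\end{lemma}
The proof is in Appendix~\ref{app:tangency}.

\subsection{Proof of the main theorem}
By Lemma~\ref{lem:tangency} and Eq.~(\ref{eq:star}), the multipliers of the saddle satisfy
\[
|\lambda_u|\asymp k,\qquad|\lambda_s|=|\lambda_u|^{-(1+\epsilon)},\qquad0<\epsilon=O(1/\log k).
\]
A resonance says that $\lambda_s^a\lambda_u^b$ equals $\lambda_s$ or $\lambda_u$, with integers $a,b\ge0$ and $a+b\ge2$. It implies $a'(1+\epsilon)=b'$, where $(a',b')$ is $(a-1,b)$ or $(a,b-1)$. Then $a'\epsilon$ is a nonzero integer, so $a\ge1/\epsilon$. For large $k$ there are thus no resonances up to any prescribed order. The same holds for the squared multipliers, which are positive. Hence $f_s=F^{2n_0}$ satisfies all the hypotheses of Theorem~\ref{thm:known}.

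The parameter $s$ is a regular analytic function of $a_{23}$. Let $I$ be a small interval around the value of $a_{23}$ that corresponds to $s_0$. A nondegenerate tangency persists under small smooth changes of the family, by the implicit function theorem. The conditions on the multipliers are open. So the hypotheses hold, at some $a_{23}\in I$, for every choice of the other eight payoffs in a small open ball $\mathcal U$. Theorem~\ref{thm:known}(a) now gives an attractor for an iterate of $F$. Taking the union of its finitely many images and averaging the measure proves part 2.

On one side of the tangency the two manifolds cross transversally. A transversal homoclinic point persists under all small changes of the game and implies a horseshoe, by the Smale--Birkhoff theorem~\cite{palis}. This proves part 3.

For part 4, let $\mathcal G$ be the set of games in $\mathcal U\times I$ with infinitely many hyperbolic periodic sinks in the interior. Having at least a given number of such sinks is an open condition, so $\mathcal G$ is a $G_\delta$ set. By Theorem~\ref{thm:known}(b), to each point of $\mathcal U$ we can assign a subinterval of $I$ with rational endpoints in which the corresponding slice of $\mathcal G$ is dense. By Baire's theorem, one such interval $I'$ is assigned to a dense subset of some ball $\mathcal U'\subset\mathcal U$. Then $\mathcal G$ is dense, and hence residual, in $\mathcal U'\times I'$. Theorem~\ref{thm:main} is proved.

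\section{Discussion and Conclusion}
For two strategies, Ref.~\cite{pandit} found that the weight of fitness deviation decides whether strict physical chaos is possible, and that the type-II map never displays it. We have shown that both facts are special to two strategies. With three, all the maps in Eq.~(\ref{eq:maps}) have strange attractors at every weight, for payoffs bounded uniformly in the weight. Together with Sec.~\ref{sec:physical}, this identifies three as the least number of strategies for which chaos survives arbitrarily weak selection. Since the faces of the simplex are invariant, horseshoes also occur at every weight for open sets of games with any larger number of strategies.

The mechanism has a simple interpretation. While strategy 2 replaces strategy 1, the frequency of the rare third strategy is multiplied by a factor that depends slightly on where the generations fall along that sweep. The third strategy then takes a very long time to invade. This delay turns the slight dependence into a large change in the phase of the next sweep. The continuous equation has no such phase. No bound on $\gamma$ that is uniform over bounded payoffs can therefore guarantee that a discrete map shares the simple asymptotic behaviour of the three-strategy flow.

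The result has limitations. The chaotic games depend on $\gamma$, and we do not claim that one game is chaotic at all weights. We give no lower bound on the measure of these games or on the area of the basins. The attractors pass very close to the boundary, where a finite population would be likely to lose a strategy. It would be interesting to know whether chaos at arbitrarily small weight also occurs with all three frequencies bounded away from zero.

\appendix
\section{Passage round a vertex}
\label{app:passage}
We prove Lemma~\ref{lem:passage}. Here $\delta$ is fixed, and constants may depend on it.

For $|\theta|\le CN$, the derivatives of the change of coordinates $(\theta,J)\leftrightarrow(\zeta,\eta)$, including those in $\mu$, are bounded by powers of $N$. By Eq.~(\ref{eq:skew}), one step of $F$ in the chart $\Psi_i$ is the translation $(\theta,J)\mapsto(\theta+1,J)$ with a $C^3$ error $O(N^Ce^\eta)$. The same is true in the chart $\Psi_{i+1}$.

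Put $l_0=\lfloor n/2\rfloor$. Along the translated orbit, for $0\le l\le l_0$,
\[
\eta=Y_i(\theta+l)-J\le\alpha_{i+1}l-J+O(1)\le-J/2+O(1).
\]
Each step thus has an error $O(e^{-cN})$ in a unit neighbourhood of that orbit. A composition of $O(N)$ translations with such errors is again a translation with a $C^3$ error $O(e^{-cN})$, after decreasing $c$. This follows by induction on the number of steps, with $\mu$ treated as an extra fixed coordinate. Hence $F^{l_0}$ is the translation by $(l_0,0)$ up to this error.

At that time $\zeta\ge cN$ and $\eta\le-cN$. By Eqs.~(\ref{eq:ends}) and~(\ref{eq:corner}), the change of chart equals $T_i$ up to $O(e^{-cN})$ in $C^3$. The new coordinates are $\hat\theta=-n/2+O(1)$ and $\hat J=\beta_{i+1}n+O(1)$. During the remaining $n-l_0$ steps,
\[
\hat\eta\le\beta_{i+1}n/2-\hat J+O(1)=-\hat J/2+O(1).
\]
These steps are therefore also a translation up to $O(e^{-cN})$. Composing the three pieces, and using that $T_i$ commutes with integer shifts of $\theta$, proves the lemma.

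\section{The phase has little effect on a slow edge}
\label{app:slow}
We prove Lemma~\ref{lem:slow}. Constants here do not depend on $\delta$.

Let $i\in\{2,3\}$. The rates $\alpha_i$ and $\beta_{i+1}$ are both comparable to $\delta$. On a fixed complex neighbourhood of $p\in[0,1]$, the function $h_i$ is holomorphic and bounded, and
\begin{equation}
g_i=\alpha_i(1-p)+\beta_{i+1}p+O(\delta^2).
\label{eq:slowg}
\end{equation}
There is thus a fixed $r>0$ such that, on the strip $|\operatorname{Im}\zeta|\le r$,
\[
\operatorname{Re}g_i\ge c\delta,\qquad|g_i|\le C\delta,\qquad|g_i'|\le C\delta e^{-|\operatorname{Re}\zeta|}.
\]
Any orbit segment $\zeta_n$ in this strip therefore satisfies
\begin{equation}
\sum_ne^{-|\operatorname{Re}\zeta_n|}\le C/\delta.
\label{eq:sum}
\end{equation}
Since $g_i$ is real on the real axis,
\[
|\operatorname{Im}\zeta_{n+1}|\le|\operatorname{Im}\zeta_n|\,\big(1+C\delta e^{-|\operatorname{Re}\zeta_n|}\big).
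\]
By Eq.~(\ref{eq:sum}), the imaginary part grows by at most a bounded factor along the whole segment.

The function $Z_i$ is holomorphic for very negative $\operatorname{Re}\theta$, where it is asymptotic to $\alpha_i\theta$. If $|\operatorname{Im}\theta|\le c/\delta$ with $c$ small, the preceding bound shows that the orbit of $Z_i(\theta)$ never leaves the strip. Iteration therefore extends $Z_i$ holomorphically to all of $|\operatorname{Im}\theta|\le c/\delta$. Equations~(\ref{eq:Y})--(\ref{eq:K}) extend $\Theta_i$ and $K_i$ to the same domain.

To bound the periodic functions $\Theta_i-\theta$ and $K_i$ there, shift $\theta$ by an integer so that $\operatorname{Re}Z_i(\theta-1)<0\le\operatorname{Re}Z_i(\theta)$. Then $Z_i(\theta)=O(1)$. Put $\zeta_n=Z_i(\theta+n)$. The summands involving $g_i$ in Eq.~(\ref{eq:Theta}) and in
\[
Z_i(\theta)=\alpha_i\theta+\sum_{n<0}[g_i(\zeta_n)-\alpha_i]
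\]
are $O(\delta e^{-|\operatorname{Re}\zeta_n|})$. The summands involving $h_i$ in Eqs.~(\ref{eq:Y}) and~(\ref{eq:K}) are $O(e^{-|\operatorname{Re}\zeta_n|})$. Equation~(\ref{eq:sum}) now shows, in turn, that $\theta$, $\Theta_i(\theta)$ and $K_i(\theta)$ are $O(1/\delta)$.

Thus $\Theta_i-\theta$ and $K_i$ are holomorphic, of period one, and $O(1/\delta)$ on $|\operatorname{Im}\theta|\le c/\delta$. Their $l$th Fourier coefficients are $O(\delta^{-1}e^{-2\pi c|l|/\delta})$. Summing over $l\ne0$ proves the lemma.

\section{Construction of the tangency}
\label{app:tangency}
We prove Lemma~\ref{lem:tangency}. Constants here do not depend on $k$. Let $v$ be the local inverse of $V$ with $v(s_*)=\theta_*$, and restrict $s$ to a small fixed neighbourhood of $s_*$. Let $\theta_c\in[0,1]$ be a point where $V$ attains its maximum. Then $V(\theta_c)>s_*$.

\subsection{The itinerary}
Put $m_n=0$ for $n<0$ and $m_0=-\lfloor k[V(\theta_c)-s_*]\rfloor$. For $n>0$, let $m_n$ rise by unit steps to $1$, stay at $1$ until the sum of all the terms is zero, and then remain at $0$. Thus
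\begin{equation}
|m_n-m_{n-1}|\le1\quad(n\ne0),\qquad\sum_nm_n=0.
\label{eq:itinerary}
\end{equation}
We look for orbits $(\theta_{n+1},y_{n+1})=R_{m_n}(\theta_n,y_n)$ with $\theta_0$ near $\theta_c$ and every other $\theta_n$ near $\theta_*$.

Write $z_n=y_n-m_{n-1}$, and let $E_1,E_2$ be the components of $E^{(m_n)}(\theta_n,y_n,s)$. For $n\ne0$, Eq.~(\ref{eq:normal}) is equivalent to
\begin{equation}
\theta_n=v\Big(s+\frac{\theta_{n+1}+z_n-U(\theta_n)+m_{n-1}-m_n-E_1}{k}\Big),\qquad
z_{n+1}=\Theta(\theta_n)+E_2.
\label{eq:fixed}
\end{equation}

\subsection{The invariant manifolds}
Let $C_1=1+\max_{[-1,2]}|\Theta|$. Consider Eq.~(\ref{eq:fixed}) in three settings:
\begin{enumerate}
\item for all $n\in\mathbb Z$, with every $m_n$ replaced by zero;
\item for $n\le-1$, with $\theta_0=\theta\in[-1,2]$ prescribed;
\item for $n\ge1$, with $z_1=z\in[-C_1,C_1]$ prescribed.
\end{enumerate}
In each setting the right-hand sides define an operator $\Gamma$ on the unknown sequences, with the supremum norm. For large $k$ it preserves the closed convex set on which the unknown $\theta_n$ lie in a small fixed interval around $\theta_*$ and $|z_n|\le C_1$.

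The $\theta$-components of $\Gamma$ have derivative $O(1/k)$ in all the unknowns. The $z$-components have derivative $O(1)$ in the $\theta_n$ and $O(k^{-2})$ in the $z_n$. Hence $\Gamma\circ\Gamma$ is a contraction with constant $O(1/k)$, and each problem has a unique solution.

The operator $(1-D\Gamma)^{-1}=(1+D\Gamma)(1-(D\Gamma)^2)^{-1}$ is bounded independently of $k$, as are the first two derivatives of $\Gamma$. The solutions are therefore bounded in $C^2$ as functions of $s$ and the prescribed datum. Substituting back into Eq.~(\ref{eq:fixed}), we find that every unknown $\theta_n$ equals $v(s)+O(1/k)$ in $C^2$, uniformly in $n$.

By uniqueness, the solution of the first problem is invariant under the shift of $n$. It is thus a fixed point $P_s$ of $R_0$. At this point
\begin{equation}
DR_0=\begin{bmatrix}kV'+U'&-1\\ \Theta'&0\end{bmatrix}+O(k^{-2}),
\label{eq:DR}
\end{equation}
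so $P_s$ is a saddle. The solutions of the other two problems converge to $P_s$ as $|n|\to\infty$, because any limit of their shifts solves the first problem.

The second problem gives an arc $y_0=u(\theta,s)$ of the unstable manifold. The third gives an arc $\theta_1=q(z,s)$, $y_1=m_0+z$, whose points tend to $P_s$ along the remaining itinerary. In $C^2$,
\begin{equation}
u(\theta,s)=\Theta(v(s))+O(1/k),\qquad q(z,s)=v(s)+O(1/k).
\label{eq:uq}
\end{equation}
Since $\sum m_n=0$, the first $l$ returns take exactly $ln_0$ steps of $F$ for all large $l$. The preimage of the second arc under $R_{m_0}$ therefore lies in the stable manifold of the same fixed point of $F^{n_0}$.

\subsection{The splitting function}
Let $(\theta_1,y_1)=R_{m_0}(\theta,u(\theta,s))$, and define
\[
G(\theta,s)=\theta_1-q(y_1-m_0,s).
\]
Zeros of $G$ with $\theta$ near $\theta_c$ are homoclinic points. A nondegenerate tangency is a point where $G=G_\theta=0$, $G_{\theta\theta}\ne0$ and $G_s\ne0$. By Eqs.~(\ref{eq:normal}) and~(\ref{eq:uq}), in $C^2$,
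\begin{equation}
G=k[V(\theta)-s]+m_0+U(\theta)-\Theta(v(s))-v(s)+O(1/k).
\label{eq:G}
\end{equation}

Since $V$ is analytic and nonconstant, there are $a>0$ and an odd integer $\ell\ge1$ such that
\[
V'(\theta)=-a(\theta-\theta_c)^\ell\,[1+O(\theta-\theta_c)].
\]
On a small fixed interval around $\theta_c$, the derivative $G_\theta=kV'+U'+O(1/k)$ changes from positive to negative when $k$ is large. Because $1/2\le U'\le C$, any zero of $G_\theta$ in this interval satisfies $\theta-\theta_c\asymp k^{-1/\ell}$. At such a zero,
\[
G_{\theta\theta}=kV''+O(1)\le-ck^{1/\ell}+O(1)<0.
\]
There is consequently exactly one zero $\theta(s)$, and it depends continuously on $s$.

At this zero $V'=O(1/k)$, and so $k[V(\theta(s))-V(\theta_c)]=O(1)$. The choice of $m_0$ and Eq.~(\ref{eq:G}) then give
\[
G(\theta(s),s)=-k(s-s_*)+O(1).
\]
This function vanishes at some $s_0=s_*+O(1/k)$. Finally, $G_s=-k+O(1)\ne0$, so the tangency is nondegenerate.

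At $s=s_0$ the phase of $P_s$ is $\theta_*+O(1/k)$. Equation~(\ref{eq:DR}) then gives the stated determinant and trace, and the lemma is proved.

\begin{thebibliography}{99}
\bibitem{taylor} P. D. Taylor and L. B. Jonker, Math. Biosci. \textbf{40}, 145 (1978).
\bibitem{hofbauer} J. Hofbauer and K. Sigmund, \emph{Evolutionary Games and Population Dynamics} (Cambridge University Press, 1998).
\bibitem{schnabl} W. Schnabl, P. F. Stadler, C. Forst, and P. Schuster, Physica D \textbf{48}, 65 (1991).
\bibitem{skyrms} B. Skyrms, J. Logic Lang. Inf. \textbf{1}, 111 (1992).
\bibitem{sato} Y. Sato, E. Akiyama, and J. D. Farmer, Proc. Natl. Acad. Sci. USA \textbf{99}, 4748 (2002).
\bibitem{vilone} D. Vilone, A. Robledo, and A. S\'anchez, Phys. Rev. Lett. \textbf{107}, 038101 (2011).
\bibitem{pandit} V. Pandit, A. Mukhopadhyay, and S. Chakraborty, \emph{Weight of fitness deviation governs strict physical chaos in replicator dynamics}, Chaos \textbf{28}, 033104 (2018); arXiv:1703.10767.
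\bibitem{palaiopanos} G. Palaiopanos, I. Panageas, and G. Piliouras, Adv. Neural Inf. Process. Syst. \textbf{30} (2017).
\bibitem{chotibut} T. Chotibut, F. Falniowski, M. Misiurewicz, and G. Piliouras, Adv. Neural Inf. Process. Syst. \textbf{33} (2020).
\bibitem{falniowski} F. Falniowski and P. Mertikopoulos, \emph{On the discrete-time origins of the replicator dynamics: From convergence to instability and chaos}, arXiv:2402.09824.
\bibitem{zakharevich} M. I. Zakharevich, Russian Math. Surveys \textbf{33}(6), 265 (1978).
\bibitem{weissing} F. J. Weissing, in \emph{Game Equilibrium Models I}, edited by R. Selten (Springer, 1991).
\bibitem{cheung} Y. K. Cheung and G. Piliouras, Proc. Conference on Learning Theory (2019); arXiv:1905.08396.
\bibitem{fiedler} B. Fiedler and J. Scheurle, Mem. Amer. Math. Soc. \textbf{119}, no.~570 (1996).
\bibitem{zaslavsky} G. M. Zaslavsky and N. N. Filonenko, Sov. Phys. JETP \textbf{27}, 851 (1968).
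\bibitem{afraimovich} V. S. Afraimovich, S.-B. Hsu, and H.-E. Lin, Int. J. Bifurcation Chaos \textbf{11}, 435 (2001).
\bibitem{wangott} Q. Wang and W. Ott, \emph{Dissipative homoclinic loops and rank one chaos}, arXiv:0802.4283.
\bibitem{karlin} S. Karlin and J. McGregor, Trans. Amer. Math. Soc. \textbf{132}, 137 (1968).
\bibitem{aubry} S. Aubry and G. Abramovici, Physica D \textbf{43}, 199 (1990).
\bibitem{duarte} P. Duarte, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{11}, 359 (1994).
\bibitem{mora} L. Mora and M. Viana, Acta Math. \textbf{171}, 1 (1993).
\bibitem{wangyoung} Q. Wang and L.-S. Young, Commun. Math. Phys. \textbf{218}, 1 (2001). The statement used is Theorem~9 of the preprint version, arXiv:math/9909012.
\bibitem{newhouse} S. E. Newhouse, Publ. Math. IH\'ES \textbf{50}, 101 (1979).
\bibitem{robinson} C. Robinson, Commun. Math. Phys. \textbf{90}, 433 (1983).
\bibitem{pugh} C. Pugh and M. Shub, Trans. Amer. Math. Soc. \textbf{312}, 1 (1989).
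\bibitem{sternberg} S. Sternberg, Amer. J. Math. \textbf{80}, 623 (1958).
\bibitem{palis} J. Palis and F. Takens, \emph{Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations} (Cambridge University Press, 1993).
\bibitem{milnor} J. Milnor, \emph{Dynamics in One Complex Variable}, 3rd ed. (Princeton University Press, 2006), Sec.~8.
\end{thebibliography}
\end{document}
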